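\documentclass[final,5p,times,twocolumn,letterpaper]{elsarticle}
\biboptions{sort&compress}
\usepackage{slashed,bm,amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks
\begin{document}
\begin{frontmatter}
\title{Flavor-nonsinglet quark angular momentum from the topology of the chiral field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The flavor-nonsinglet ($u-d$) quark angular momentum (AM) of the large-$N_c$ proton is derived
in closed form through fourth order in derivatives of the chiral mean field, in the effective
dynamics of the instanton vacuum. Spin and orbital AM are known to cancel at second order.
We show that their sum is generated at fourth order by two chiral operators with finite
coefficients. For a large soliton the total AM tends to $J_{u-d}=11N_c/216+N_cK/(27\pi)$,
where $K$ is a scale-invariant integral of the profile. For $N_c=3$ and a broad class of
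profiles the limit lies between $0.152$ and $0.159$. The same operators give the momentum
fraction $\langle x\rangle_{u-d}=(5N_c/27)(M_\Delta-M_N)/M_N$ for every profile, and a ratio
$J_{u-d}/\langle x\rangle_{u-d}$ that is invariant under QCD evolution.
\end{abstract}
\begin{keyword}
Nucleon spin decomposition \sep chiral soliton \sep derivative expansion \sep baryon current
\end{keyword}
\end{frontmatter}

\section{Introduction}
The difference between up and down quark angular momentum (AM) in the proton is a clean probe
of nonperturbative dynamics, because it does not mix with gluons. Lattice QCD finds a spin
$S_{u-d}\approx0.6$ and a total AM $J_{u-d}\approx0.2$ \cite{ETMC20,ETMC26}.
The orbital AM $L_{u-d}$ thus cancels most of the spin, but not all of it.

Kim, Won and Weiss \cite{KWW} explained the cancellation using the effective operators of the
instanton vacuum \cite{KW} and the large-$N_c$ mean-field picture of the nucleon \cite{DPP}.
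They summed over quark levels numerically and obtained $J_{u-d}=0.240$. They also bosonized the
operators and found
\begin{equation}
J_{u-d}=0,\qquad L_{u-d}=-S_{u-d}\qquad\text{at }\mathcal O(p^2).
\label{lo}
\end{equation}
Other mean-field calculations of $J_{u-d}$ and of the momentum fraction
$\langle x\rangle_{u-d}$ are also numerical \cite{WT,WN,MU}. To our knowledge there is no
analytic expression for the part of the AM that survives the cancellation.

In this letter we derive that expression. We address two questions:
Which chiral operators carry $J_{u-d}$? How much of their nucleon matrix element is independent
of the size and shape of the mean field? We find that both $J_{u-d}$ and
$\langle x\rangle_{u-d}$ are governed by the winding number of the chiral field, and we extend
Eq.~(\ref{lo}) to $\mathcal O(p^4)$ for the total, spin and orbital AM.

Our tools are: (i)~The effective dynamics and operators of Refs.~\cite{KWW,KW,DPP}, in the
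chiral limit and at leading order in $1/N_c$. (ii)~The derivative expansion of the quark loop.
It was used by Goldstone and Wilczek for the baryon current \cite{GW}, and later for parton
distributions \cite{DPPPW}, the flavor-singlet energy-momentum tensor (EMT) \cite{Goeke} and
spin-orbit correlations \cite{KWKW}. The expansion is controlled when the soliton radius $R$ is
large compared to the inverse dynamical quark mass $1/M$. Our formulas are exact in that limit.
The self-consistent soliton has $MR\approx1$, and the corrections there are not small
(Sec.~\ref{sec:comparison}).

\section{Angular momentum and effective dynamics}
Let $\Theta_a^{\mu\nu}$ be the symmetric traceless (twist-2) part of the isovector quark EMT
$\bar\psi\gamma^\mu i\overleftrightarrow\nabla^\nu\tau^a\psi$.
The component $a=3$ is the combination $u-d$. In a proton at rest with spin along the 3-axis,
its spatial distribution gives \cite{Ji,KWW}
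\begin{align}
J_{u-d}&=\int d^3x\,\epsilon^{3jk}x^j\langle\Theta_3^{0k}\rangle,
\label{Jdef}\\
\tfrac34M_N\langle x\rangle_{u-d}&=\int d^3x\,\langle\Theta_3^{00}\rangle .
\label{xdef}
\end{align}
The spin is $S_{u-d}=g_A/2$, and $L_{u-d}=J_{u-d}-S_{u-d}$.

At momenta below the inverse instanton size $\bar\rho^{-1}\approx600$ MeV, the two light
flavors are described by
\begin{align}
&\mathcal L=\bar\psi(i\slashed\partial-MU^{\gamma_5})\psi,\qquad
U^{\pm\gamma_5}=\sigma\pm i\gamma_5\tau^a\pi^a .
\end{align}
Here $\phi=(\sigma,\bm\pi)$ is a unit four-vector and $U=\sigma+i\tau^a\pi^a$.
We use $\gamma_5=-i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\epsilon^{0123}=1$, so that
$\tr[\gamma^\mu\gamma^\nu\gamma^\alpha\gamma^\beta\gamma_5]=4i\epsilon^{\mu\nu\alpha\beta}$.
We take two results from Ref.~\cite{KW}, valid at leading order in the instanton density.
The effective operator for $\Theta_a^{\mu\nu}$ is obtained by replacing $\nabla$ with
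$\partial$. The antisymmetric part of the EMT obeys the QCD equation-of-motion relation, so
that the spin is measured by the axial current of the effective theory.

The mean field is the hedgehog
\begin{equation}
\sigma=c\equiv\cos P(r),\qquad \bm\pi=\hat{\bm x}\,s,\quad s\equiv\sin P(r),
\end{equation}
with $P(0)=\pi$ and $P(\infty)=0$. We treat it as a given smooth function of $\bm x/R$, whose
$m$-th derivatives fall off as $r^{-2-m}$ or faster. For $MR\gg1$ the discrete quark level has
negative energy. The state with baryon number one is then the filled sea, described by the
Feynman propagator \cite{DPP}.

Quantization of the collective rotations gives two standard rules \cite{DPP,ANW,Christov}.
For a quantity $O^{ai}$ with an isospin and an axial-vector index, the proton matrix element of
$O^{33}$ is $-\frac19O^{aa}$, evaluated in the static field. A field rotating as
$\partial_0\bm\pi=\bm\Omega\times\bm\pi$ has isospin $\mathcal I\bm\Omega$, and the moment of
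inertia $\mathcal I$ fixes the splitting $M_\Delta-M_N=3/(2\mathcal I)$.

\section{Chiral operators}
Symmetry restricts the bosonized form of $\Theta_a^{\mu\nu}$ severely. Define
\begin{align}
&\bm v_\mu=\bm\pi\times\partial_\mu\bm\pi,\qquad
\bm w_\mu=\sigma\partial_\mu\bm\pi-\bm\pi\partial_\mu\sigma,\\
&h_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi .
\end{align}
The chiral currents are
$\mathcal R_\mu\equiv U\partial_\mu U^\dagger=i\bm\tau\cdot(\bm v_\mu-\bm w_\mu)$ and
$\mathcal L_\mu\equiv U^\dagger\partial_\mu U=i\bm\tau\cdot(\bm v_\mu+\bm w_\mu)$.
The baryon current is
\begin{align}
B^\mu&=\frac{\epsilon^{\mu\alpha\beta\gamma}}{24\pi^2}
\tr[\mathcal R_\alpha\mathcal R_\beta\mathcal R_\gamma]\nonumber\\
&=-\frac{\epsilon^{\mu\alpha\beta\gamma}}{12\pi^2}\,\epsilon_{ACDE}\,
\phi^A\partial_\alpha\phi^C\partial_\beta\phi^D\partial_\gamma\phi^E ,
\label{B}
\end{align}
with $O(4)$ indices running from 0 to 3 and $\epsilon_{0123}=1$ in that space.

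It suffices to study $\Theta_a\equiv n_\mu n_\nu\Theta_a^{\mu\nu}$ for a light-like vector $n$.
We write $\dot\phi\equiv n\cdot\partial\phi$ and $B_n\equiv n\cdot B$, etc. Products of
differentials are exterior products. A three-form is always understood to be contracted with
$n_\mu\epsilon^{\mu\alpha\beta\gamma}$.

The operator $\Theta_a$ has negative $G$-parity and is therefore odd in $\bm\pi$.
Parity then requires an $\epsilon$ tensor in every term. The lowest possibility is
$n_\mu\epsilon^{\mu\alpha\beta\gamma}$ with three derivatives, together with one derivative
$n\cdot\partial$. All other terms have at least six derivatives. The vanishing of $J_{u-d}$ in
Eq.~(\ref{lo}) is thus a consequence of symmetry.

Under chiral rotations $\Theta_a$ is the $0a$ component of an antisymmetric $O(4)$ tensor.
At four derivatives this tensor is built from $\phi$, $\dot\phi$, $d\phi$ and $d\dot\phi$.
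Two factors carry the free indices. They hold at most two differentials, so a scalar product
must also be present. Since $\phi\cdot d\phi=\phi\cdot\dot\phi=d\phi\cdot d\phi=0$, the only
available ones are
\begin{equation}
h\equiv\dot\phi\cdot d\phi=-\phi\cdot d\dot\phi,\qquad dh=d\dot\phi\cdot d\phi .
\end{equation}
Each contains the derivative along $n$. There are hence exactly two operators,
$dh\,w^a$ and $h\,dw^a=2h\,d\sigma\,d\pi^a$. Equation~(\ref{B}) implies
$d\phi^Cd\phi^Dd\phi^E=-2\pi^2B_n\,\epsilon_{ACDE}\phi^A$, and therefore
\begin{equation}
h\,dw^a=-4\pi^2B_nv_n^a,\qquad dh\,w^a=d(h\,w^a)-4\pi^2B_nv_n^a .
\label{identity}
\end{equation}
The general result at $\mathcal O(p^4)$ can now be written as
$\Theta_a^{\mu\nu}=\frac12(X_a^{\mu\nu}+X_a^{\nu\mu})$, with
\begin{equation}
X_a^{\mu\nu}=\lambda_1B^\mu v^{a\nu}
-\frac{\lambda_2}{12\pi^2}\epsilon^{\mu\alpha\beta\gamma}
\partial_\alpha\big(h^\nu{}_\beta\,w^a_\gamma\big).
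\label{X}
\end{equation}
Both terms are traceless, since $B^\mu\partial_\mu\phi=0$ and $h_{\mu\nu}$ is symmetric.
The first is the product of the baryon and isospin currents. The second is a total derivative.
The form of Eq.~(\ref{X}) is model independent. The constants $\lambda_{1,2}$ depend on the
dynamics and on the QCD scale, and are computed next.

\section{Quark loop}
The Dirac operator satisfies
\begin{align}
&(i\slashed\partial-MU^{\gamma_5})(i\slashed\partial+MU^{-\gamma_5})=-(\partial^2+M^2+V),
\nonumber\\
&V\equiv-iM\gamma^\alpha\partial_\alpha U^{-\gamma_5}.
\end{align}
We invert the right-hand side using the proper-time (worldline) representation \cite{Schubert}.
For any spin-flavor matrix $\Gamma$,
\begin{align}
\langle\bar\psi(y)\Gamma\psi(x)\rangle={}&-N_c\int_0^\infty\frac{dt\,e^{-M^2t}}{16\pi^2t^2}
\tr\Big\{\Gamma\big[i\slashed\partial_x+MU^{-\gamma_5}(x)\big]\nonumber\\
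&\times e^{(x-y)^2/4t}\,\Big\langle\mathrm P\,e^{-t\int_0^1du\,V(x_u+\sqrt t\,\xi_u)}
\Big\rangle_\xi\Big\}.
\label{loop}
\end{align}
Here $x_u=y+u(x-y)$, larger $u$ stand to the left, and $\xi_u$ is a Euclidean Brownian bridge.
We set $\Gamma=\slashed n\tau$ and $x-y=zn$. The Gaussian factor then equals one, and its
derivative drops out because $\slashed n\slashed n=0$.

We expand Eq.~(\ref{loop}) in $V$ and keep the terms with an $\epsilon$ tensor. They need an
even number of Dirac matrices, at least four. The candidates are $i\slashed\partial_xV^j$ with
$j=2,4,\ldots$ and $MU^{-\gamma_5}V^j$ with $j=3,5,\ldots$. The term $j=2$ vanishes identically,
because it contains $\epsilon^{\mu\alpha\beta\gamma}\partial_\alpha\partial_\beta U$.
The terms $j\geq4$ contain at least five derivatives. The average over $\xi$ adds derivatives
in pairs. The leading term is thus $j=3$ with $\xi=0$.

The error is easily bounded for a static field. At order $V^j$ the ordered integrals give
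$1/j!$ and the proper-time integral gives $(j-2)!$. The $j$-th term is therefore bounded by
$(C/MR)^j$ times a power of $j$, with $C$ determined by the profile, and the series converges
for $MR>C$. Taylor's theorem in $\sqrt t\,\xi$ then shows that the omitted terms are of relative
order $(MR)^{-2}$. Each of them has at least three factors $\partial U$ and falls off as
$r^{-9}$ or faster, so the estimate survives the spatial integrations below.

In the leading term the proper-time integral is $\int dt\,t\,e^{-M^2t}=M^{-4}$, and $M$ cancels.
Moving the Dirac matrices to the left, we obtain
\begin{equation*}
\frac{iN_c}{16\pi^2}\int\tr\big[\slashed n\gamma^\alpha\gamma^\beta\gamma^\gamma\tau\,
U^{\gamma_5}(x)\,\partial_\alpha U_1^{-\gamma_5}\partial_\beta U_2^{\gamma_5}
\partial_\gamma U_3^{-\gamma_5}\big],
\end{equation*}
where $U_i=U(x_{u_i})$ and the integral runs over $1>u_1>u_2>u_3>0$.
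The $\epsilon$ part of the Dirac trace gives the light-ray operator
\begin{align}
&\langle\bar\psi(y)\slashed n\tau\psi(x)\rangle_\epsilon\nonumber\\
&=-\frac{N_c}{8\pi^2}\int\tr\tau\big[U(x)\,dU_1^\dagger\,dU_2\,dU_3^\dagger
-(U\leftrightarrow U^\dagger)\big].
\label{ray}
\end{align}
At $z=0$ the integral has volume $\frac16$, and
$U\,dU^\dagger dU\,dU^\dagger=-\mathcal R^3=\mathcal L^3$.
For $\tau=1$, Eq.~(\ref{ray}) then reduces to $N_cB_n$. This is the Goldstone--Wilczek
current \cite{GW}, which checks the sign and normalization.

The operator $\Theta_a$ is $i\,d/dz$ of Eq.~(\ref{ray}) at $z=0$, with $\tau=\tau^a$ and the
midpoint fixed. The point $x$ is displaced by $zn/2$. The averages of $u_i-\frac12$ are
$\frac14$, $0$ and $-\frac14$. Hence
\begin{align}
\Theta_a&=-\frac{iN_c}{48\pi^2}\tr\tau^a\big[Q-(U\leftrightarrow U^\dagger)\big],
\label{ThetaQ}\\
Q&=\tfrac12\dot U\,dU^\dagger dU\,dU^\dagger+\tfrac14U\,d\dot U^\dagger dU\,dU^\dagger
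\nonumber\\
&\quad-\tfrac14U\,dU^\dagger dU\,d\dot U^\dagger .
\end{align}
By chiral covariance it is enough to simplify $Q$ at a point where $U=1$.
With $\Pi\equiv i\bm\tau\cdot\bm\pi$, one has there $\dot U=\dot\Pi$, $dU=-dU^\dagger=d\Pi$ and
$d\dot U^\dagger=-h-d\dot\Pi$. The terms with $h$ cancel, leaving
\begin{equation}
Q=\tfrac12\dot\Pi\,(d\Pi)^3+\tfrac14\big[d\dot\Pi,(d\Pi)^2\big].
\end{equation}
Using $(d\Pi)^2=-i\epsilon^{abc}d\pi^ad\pi^b\tau^c$, the commutator equals $-4\,dh\,d\Pi$.
Since $\mathcal R=-d\Pi$ at this point, the covariant result is
\begin{equation}
Q=\tfrac12\mathcal R_n\mathcal R^3+dh\,\mathcal R .
\end{equation}
The exchange $U\leftrightarrow U^\dagger$ replaces $\mathcal R$ with $\mathcal L$, and
$\mathcal R^3=-\mathcal L^3=12\pi^2B_n$ is proportional to the unit matrix. With
$\tr\tau^a(\mathcal R+\mathcal L)=4iv^a$ and $\tr\tau^a(\mathcal R-\mathcal L)=-4iw^a$,
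Eq.~(\ref{ThetaQ}) becomes
\begin{equation}
\Theta_a=N_c\Big[\tfrac12B_nv_n^a-\frac{1}{12\pi^2}\,dh\,w^a\Big].
\label{Theta}
\end{equation}
Comparison with Eqs.~(\ref{identity}) and (\ref{X}) gives
\begin{equation}
\lambda_1=\tfrac56N_c,\qquad\lambda_2=N_c .
\label{lambda}
\end{equation}
The value of $\lambda_1$ is confirmed by a Hamiltonian calculation in \ref{app}.

The constants are finite and independent of $M$, so no cutoff is applied.
A regulator acting on the proper-time integral would multiply $\lambda_1$, $\lambda_2$ and the
baryon current by one common factor. It would not affect their ratios.

\section{Total angular momentum}
In a static field $X_a^{k0}=0$, so that $\Theta_a^{0k}=\frac12X_a^{0k}$. We insert this in
Eq.~(\ref{Jdef}), use $\partial^k=-\partial/\partial x^k$, and apply the factor $-\frac19$.
Integrating the second term by parts gives
\begin{align}
J_{u-d}=\frac1{18}\int d^3x\Big[&\lambda_1B^0\epsilon^{ajk}x^jv_k^a\nonumber\\
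&+\frac{\lambda_2}{12\pi^2}(\tr h\tr w-\tr hw)\Big],
\end{align}
where $h_{ij}$ and $w^a_i$ are regarded as $3\times3$ matrices. For the hedgehog, their radial
and (twofold) tangential eigenvalues are $(P'^2,s^2/r^2)$ and $(P',sc/r)$. One finds
\begin{align}
&B^0=-\frac{s^2P'}{2\pi^2r^2},\qquad\epsilon^{ajk}x^jv_k^a=2s^2,\nonumber\\
&r^2(\tr h\tr w-\tr hw)=2s^2P'+\frac{2sc}{r}(s^2+r^2P'^2).
\end{align}
The terms linear in $P'$ are total derivatives, with $\int dr\,s^2P'=-\pi/2$ and
$\int dr\,s^4P'=-3\pi/8$. The rest defines the scale-invariant functional
\begin{equation}
K\equiv\int_0^\infty\frac{dr}{r}\,sc\,(s^2+r^2P'^2).
\end{equation}
Thus $J_{u-d}=\lambda_1/12-\lambda_2/54+\lambda_2K/(27\pi)$, and with Eq.~(\ref{lambda})
\begin{equation}
J_{u-d}=N_c\Big[\frac{11}{216}+\frac{K}{27\pi}+\mathcal O\big((MR)^{-2}\big)\Big].
\label{J}
\end{equation}
The total AM approaches a constant as the soliton grows. The first term is fixed by the
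boundary values of the profile alone.

The second term is small for a general reason. For decreasing $P(r)$, introduce the local exponent
\begin{equation}
k(r)\equiv-\frac{rP'}{\sin P}=-\frac{d\ln\tan(P/2)}{d\ln r}.
\end{equation}
A profile that is linear at the origin has $k(0)=1$, and the massless pion tail has
$k(\infty)=2$. We use $P$ as the integration variable and pair the outer point $P<\pi/2$ with
the inner point $\pi-P$:
\begin{equation}
K=\int_0^{\pi/2}dP\,s^2c\,\big[f(k_{\rm out})-f(k_{\rm in})\big],\quad f(k)\equiv k+\frac1k .
\end{equation}
Suppose that $k(r)$ is nondecreasing and lies between 1 and 2. The bracket then lies between
0 and $\frac12$, and the weight integrates to $\frac13$. Hence $0\leq K\leq\frac16$. For
$N_c=3$ the large-soliton limit obeys
\begin{equation}
0.152<\frac{11}{72}\leq J_{u-d}\leq\frac{11}{72}+\frac1{54\pi}<0.159 .
\label{bound}
\end{equation}
Without the monotonicity of $k$ one still has $|K|\leq\frac16$.

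Two standard profiles satisfy the conditions. For $P=2\arctan(R^2/r^2)$ \cite{DPP}, understood
as a limit of smooth profiles, $k\equiv2$ and $J_{u-d}=11/72$. For the Atiyah--Manton profile
$P=\pi(1-\eta)$ with $\eta=r/\sqrt{r^2+R^2}$ \cite{AM}, Euler's product for the sine gives
$k=\prod_{m\geq2}(1-\eta^2/m^2)^{-1}$, which increases from 1 to 2.

We can also obtain the radial distribution $\rho_J=-\frac19\epsilon^{ajk}x^j\Theta_a^{0k}$.
Inserting
\begin{equation*}
\epsilon^{ijl}\partial_ih_{kj}=\epsilon^{ikl}\hat x^i
\Big(\frac{2scP'}{r^2}-\frac{s^2}{r^3}-\frac{P'^2}{r}\Big)
\end{equation*}
in Eq.~(\ref{Theta}) gives
\begin{equation}
4\pi r^2\rho_J=\frac{N_c}{27\pi}\Big[-s^2(2+s^2)P'+\frac{sc}{r}(s^2+r^2P'^2)\Big].
\end{equation}
Its integral reproduces Eq.~(\ref{J}). At large distances the self-consistent field behaves as
$P\to r_0^2/r^2$, with $r_0^2=3g_A/(8\pi F_\pi^2)$ \cite{DPP,ANW}. This produces the three-pion tail
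\begin{equation}
\rho_J\to\frac{N_c}{12\pi^2}\Big(\frac{3g_A}{8\pi F_\pi^2}\Big)^3\frac1{r^9}.
\label{tail}
\end{equation}
Here the expansion parameter is $1/(Mr)$, and the discrete level is exponentially suppressed.
Equation~(\ref{tail}) therefore applies also to a soliton of physical size.

\section{Spin and orbital angular momentum}
To complete the decomposition we need the axial current at the same order. It follows from the
known four-derivative effective action \cite{AF,DPP}. Up to total derivatives, the static energy
density is
\begin{equation*}
\frac{N_c}{32\pi^2}\int\frac{dt}{t^3}\,e^{-M^2t}
\tr\Big[\frac{t^2}2V^2-\frac{t^3}{12}(\nabla V)^2+\frac{t^4}{24}V^4\Big].
\end{equation*}
The divergent first term defines $F_\pi^2$, and the traces give
\begin{equation}
\mathcal E=\frac{F_\pi^2}2\tr h+\frac{N_c}{96\pi^2}
\big[3(\tr h)^2-2\tr h^2-2(\nabla^2\phi)^2\big].
\end{equation}
The Noether current $\mathcal A_i^a=F_\pi^2w_i^a+\ldots$ is the variation of $\mathcal E$ under
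$\partial_i\to\partial_i+\beta_i^aT^a$, with constant $\beta_i^a$ and axial generators
$T^a\sigma=-\pi^a$, $T^a\pi^b=\delta^{ab}\sigma$. The spin is the first moment of the
antisymmetric EMT, which is the curl of this current \cite{KWW}:
\begin{equation}
S_{u-d}=-\frac1{18}\int d^3x\,\epsilon^{ajk}x^j\epsilon^{kil}\partial_i\mathcal A_l^a .
\label{Sdef}
\end{equation}
For the leading term the integrand is $4F_\pi^2s^2P'$. It yields
$\frac49\pi^2F_\pi^2\langle r^2\rangle_B$, where $\langle r^2\rangle_B=\int d^3x\,r^2B^0$.
This agrees with the $\mathcal O(p^2)$ expression of Ref.~\cite{KWW} up to a surface term,
which is absent if $P$ falls faster than $r^{-2}$.

The next term of the current decays fast enough to replace Eq.~(\ref{Sdef}) with
$-\frac19\int d^3x\,\mathcal A_a^a$. For $\beta_i^a=\delta_i^a$ the variations are
$\delta h=2w$ and $\delta\nabla^2\phi=2(-\nabla\cdot\bm\pi,\nabla\sigma)$. Up to a total
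derivative, this term of $\mathcal A_a^a$ is
\begin{equation*}
\frac{N_c}{96\pi^2}\big[12\tr h\tr w-8\tr hw+16\,\nabla^2\sigma\,\nabla\cdot\bm\pi\big].
\end{equation*}
Integration by parts gives
$\int dr\,r^2\,\nabla^2\sigma\,\nabla\cdot\bm\pi=\pi+\int dr\,(rscP'^2-\frac12r^2P'^3)$.
Collecting terms and using Eq.~(\ref{J}), we obtain
\begin{align}
S_{u-d}={}&\frac{4\pi^2}9F_\pi^2\langle r^2\rangle_B-\frac{N_c}{54}\nonumber\\
&-\frac{N_c}{54\pi}\int dr\Big(10rscP'^2+\frac{8s^3c}r-r^2P'^3\Big),
\label{S}\\
L_{u-d}={}&-\frac{4\pi^2}9F_\pi^2\langle r^2\rangle_B+\frac{5N_c}{72}\nonumber\\
&+\frac{N_c}{54\pi}\int dr\Big(12rscP'^2+\frac{10s^3c}r-r^2P'^3\Big),
\label{L}
\end{align}
again up to terms of order $N_c(MR)^{-2}$. For the arctan profile,
$\langle r^2\rangle_B=4R^2/\pi$, the terms containing $sc$ integrate to zero, and
$-\int dr\,r^2P'^3=2\pi$. The decomposition becomes
\begin{align}
S_{u-d}&=\frac{16\pi}9F_\pi^2R^2-\frac{N_c}{18},\nonumber\\
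L_{u-d}&=-\frac{16\pi}9F_\pi^2R^2+\frac{23N_c}{216}.
\end{align}
Spin and orbital AM both grow as $R^2$, while their sum stays at $11N_c/216$.

\section{Momentum fraction}
The momentum fraction appears at first order in the angular velocity. In Eq.~(\ref{xdef}) the
$\lambda_2$ term is a spatial divergence and drops out. This leaves
\begin{equation}
\int d^3x\,\Theta_a^{00}=\lambda_1\int d^3x\,B^0\,
\big[\bm\pi\times(\bm\Omega\times\bm\pi)\big]^a .
\end{equation}
The bracket depends on $\phi$ but not on its derivatives, and $B^0d^3x$ is the pullback of the
normalized volume form on the three-sphere. The integral is therefore the winding number $B$
times the average of the bracket over the sphere. With
$\langle\pi^a\pi^b\rangle=\frac14\delta^{ab}$,
\begin{equation}
\int d^3x\,\Theta_a^{00}=\tfrac12\lambda_1B\,\Omega^a=\tfrac5{12}N_cB\,\Omega^a .
\label{top}
\end{equation}
This holds for any field in rigid isorotation, with or without hedgehog symmetry.
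In the proton $B=1$ and $\Omega^3=1/(2\mathcal I)=(M_\Delta-M_N)/3$, so that
\begin{equation}
\langle x\rangle_{u-d}=\frac{5N_c}{27}\,\frac{M_\Delta-M_N}{M_N}.
\label{x}
\end{equation}
The profile has dropped out. The result is $\mathcal O(1/N_c)$, as required by large-$N_c$
counting, and has relative corrections of order $(MR)^{-2}$.

Dividing Eq.~(\ref{J}) by Eq.~(\ref{x}) gives
\begin{equation}
\frac{J_{u-d}}{\langle x\rangle_{u-d}}
=\frac{11}{40}\Big(1+\frac{8K}{11\pi}\Big)\frac{M_N}{M_\Delta-M_N}.
\label{ratio}
\end{equation}
Numerator and denominator are matrix elements of the same multiplicatively renormalized QCD
operator. The ratio is thus independent of the QCD scale. Any common regulator factor in
$\lambda_{1,2}$ cancels as well.

\section{Comparison with numerical results}
\label{sec:comparison}
\begin{table}[t]
\centering
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.2}
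\small
\begin{tabular}{l|c|c|c}
\hline\hline
&$J_{u-d}$&$\langle x\rangle_{u-d}$&ratio\\
\hline
$\mathcal O(p^2)$ \cite{KWW}&0&&\\
$\mathcal O(p^4)$, this work&0.153--0.159&0.173&0.88--0.92\\
Level sum \cite{KWW}&0.240&&\\
Level sum \cite{MU}&0.223&&\\
\hline
Lattice, one spacing \cite{ETMC20}&0.161(24)&0.171(18)&0.94\\
Lattice, continuum \cite{ETMC26}&0.214&0.165&1.30\\
\hline\hline
\end{tabular}
\caption{Flavor-nonsinglet AM and momentum fraction. The upper rows refer to the scale
$\bar\rho^{-1}$, the lower rows to 2 GeV. The second row uses $0\leq K\leq\frac16$,
$M_N=939$ MeV and $M_\Delta-M_N=293$ MeV. The last row is formed from the central values for
$u$ and $d$ in Ref.~\cite{ETMC26}, which have errors of 0.016--0.025 each. Lattice ratios are
ratios of central values.}
\label{tab}
\end{table}

Table~\ref{tab} compares our formulas at $N_c=3$ with published values. We note three points.

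(i)~The fourth-order term, with no adjustable parameter, accounts for about two thirds of the
$J_{u-d}$ found by summing over levels at $MR\approx1$. We have not computed the six-derivative
terms. At that size the expansion is not controlled, and Eq.~(\ref{bound}) does not bound the
full mean-field value. The expansion of the spin converges poorly there: for the arctan profile
with $M=350$ MeV and $F_\pi=93$ MeV, its two terms are $0.39$ and $-0.17$, against the full
result $0.493$ \cite{KWW}.

(ii)~Both $J_{u-d}$ and $\langle x\rangle_{u-d}$ have the sign and magnitude seen on the lattice.
Evolution to 2 GeV would lower our two values by a common factor, so the close agreement of
some entries should not be taken literally.

(iii)~The ratio Eq.~(\ref{ratio}) is free of this ambiguity. It agrees with the earlier lattice
result and lies about 30\% below the continuum one. A difference of this size is expected from
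the finite-size and $1/N_c$ corrections that we have omitted.

\section{Summary}
We have obtained the following results for the large-$N_c$ proton:
(i)~The flavor-nonsinglet twist-2 EMT begins at fourth order in derivatives of the chiral field
and contains exactly two operators. In the instanton-based dynamics their coefficients are
$5N_c/6$ and $N_c$.
(ii)~The cancellation of spin and orbital AM leaves a finite remainder for a large soliton,
Eq.~(\ref{J}). It is fixed by the boundary values of the profile, up to a term below 4\% for the
class of profiles considered. Equations~(\ref{S}) and (\ref{L}) give the spin and orbital AM to
the same order.
(iii)~In the same limit the momentum fraction is determined by the winding number and the
$\Delta$--$N$ splitting, Eq.~(\ref{x}).
(iv)~The total AM density has an $r^{-9}$ tail in the chiral limit, whose coefficient is known
for any soliton size.

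The quark loop that gives the soliton its baryon number thus also produces the difference
between up and down quarks in AM and in momentum. Higher Mellin moments can be obtained in the
same way by expanding Eq.~(\ref{ray}) further in $z$.

\appendix
\section{Hamiltonian derivation of the momentum fraction}
\label{app}
We rederive Eq.~(\ref{top}) from the quark levels $E_n$ of
$H=-i\gamma^0\gamma^k\partial_k+\gamma^0MU^{\gamma_5}$. The trace of the kinetic EMT does not
contribute at this order. It would need four antisymmetrized derivatives of $\phi$, which vanish
on the three-sphere. By the equation of motion, the integrated $00$ component is then the
one-body operator $\frac12\{\tau^3,H\}$. Rotation about the 3-axis adds $-\Omega\tau^3/2$ to $H$.
First-order perturbation theory gives $\int d^3x\,\Theta_3^{00}=\frac12N_c\Omega Z$, with
\begin{equation}
Z=\sum_{E_n<0<E_m}\frac{E_m+E_n}{E_m-E_n}\,|\tau^3_{mn}|^2 .
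\end{equation}
Let $G=(H-i\omega)^{-1}$, with eigenvalues $G_n$. The integral
$\int\frac{d\omega}{2\pi}\,i\omega(G_n-G_m)^2$ equals $(E_m+E_n)/(E_m-E_n)$ for $E_n<0<E_m$,
and vanishes for energies of equal sign. Hence $Z=Y[1]-Y[\tau^3]$, where
\begin{align}
Y[\tau]&\equiv\int\frac{d\omega}{2\pi}\,i\omega\Tr[\tau G\tau G]\nonumber\\
&=-2\int\frac{d\omega}{2\pi}\,\omega^2\Tr[HD\,\tau D\tau]
\end{align}
and $D=(H^2+\omega^2)^{-1}$. For $\tau=1$ this is $-\frac12\Tr\,\mathrm{sign}\,H=B$.

Write $H^2=-\nabla^2+M^2+W$, with $W=iM\gamma^k\partial_kU^{\gamma_5}$. Conjugation with
$\tau^3$ turns $W$ into $W'$, in which $\phi$ is replaced by $\Lambda\phi$ with
$\Lambda=\mathrm{diag}(1,-1,-1,1)$. At three derivatives the kinetic part of $H$ does not
contribute, because it would contract $\epsilon^{ijk}$ with at most two independent momenta.
The mass part gives
\begin{equation}
\tr\,\gamma^0U^{\gamma_5}\,(W^3+W^2W'+WW'^2+W'^3)
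\end{equation}
times a common momentum integral. Each trace is proportional to the winding density of
Eq.~(\ref{B}), with $\Lambda$ acting on zero, one, two or three of the differentiated fields.
After integration over the three-sphere, the four terms are weighted by the average product of
that many distinct entries of $\Lambda$. These averages are $1$, $0$, $-\frac13$ and $0$, while
for $\tau=1$ they all equal one. Therefore
\begin{equation}
Y[\tau^3]=\tfrac14\big(1-\tfrac13\big)B=\tfrac16B,\qquad Z=\tfrac56B .
\end{equation}
This gives $\int d^3x\,\Theta_3^{00}=\frac5{12}N_cB\,\Omega$, in agreement with Eq.~(\ref{top}).

\begin{thebibliography}{99}
\bibitem{ETMC20} C.~Alexandrou et al., Phys. Rev. D 101 (2020) 094513.
\bibitem{ETMC26} C.~Alexandrou et al., Spin and momentum fraction carried by partons in the
nucleon, arXiv:2607.21230; see also arXiv:2607.20337.
\bibitem{KWW} J.-Y.~Kim, H.-Y.~Won, C.~Weiss, Quark orbital angular momentum as a chiral
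magnetic effect, arXiv:2605.23125.
\bibitem{KW} J.-Y.~Kim, C.~Weiss, Instanton effects in twist-3 generalized parton
distributions, arXiv:2310.16890.
\bibitem{DPP} D.~Diakonov, V.~Petrov, P.~Pobylitsa, Nucl. Phys. B 306 (1988) 809.
\bibitem{WT} M.~Wakamatsu, H.~Tsujimoto, Phys. Rev. D 71 (2005) 074001.
\bibitem{WN} M.~Wakamatsu, Y.~Nakakoji, Phys. Rev. D 74 (2006) 054006.
\bibitem{MU} J.~Minamiguchi, T.~Uji, Proton GTMDs and Wigner distributions in the chiral quark
soliton model, arXiv:2610.39128.
\bibitem{GW} J.~Goldstone, F.~Wilczek, Phys. Rev. Lett. 47 (1981) 986.
\bibitem{DPPPW} D.~Diakonov, V.~Petrov, P.~Pobylitsa, M.~Polyakov, C.~Weiss,
Nucl. Phys. B 480 (1996) 341.
\bibitem{Goeke} K.~Goeke et al., Phys. Rev. D 75 (2007) 094021.
\bibitem{KWKW} J.-Y.~Kim, H.-Y.~Won, H.-C.~Kim, C.~Weiss, Spin-orbit correlations in the
nucleon in the large-$N_c$ limit, arXiv:2403.07186.
\bibitem{Ji} X.~Ji, Phys. Rev. Lett. 78 (1997) 610.
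\bibitem{ANW} G.~Adkins, C.~Nappi, E.~Witten, Nucl. Phys. B 228 (1983) 552.
\bibitem{Christov} C.~Christov et al., Prog. Part. Nucl. Phys. 37 (1996) 91.
\bibitem{Schubert} C.~Schubert, Phys. Rept. 355 (2001) 73.
\bibitem{AM} M.~Atiyah, N.~Manton, Phys. Lett. B 222 (1989) 438.
\bibitem{AF} I.~Aitchison, C.~Fraser, Phys. Rev. D 31 (1985) 2605.
\end{thebibliography}
\end{document}
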